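\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\mc}{\mathcal}
\newcommand{\h}{\mathfrak h}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Ext}{Ext}

\title[Elliptic surfaces, OG10 and cubic fourfolds]{Elliptic surfaces in hyper-K\"ahler manifolds of OG$10$ type and the motive of a cubic fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Starting from the four-nodal fibers of a Lagrangian fibration, we show that every projective hyper-K\"ahler manifold of OG10 type contains a surface swept out by elliptic curves on which the symplectic form is non-zero. The same method shows that the primitive Chow motive of every smooth cubic fourfold is, up to a twist, a direct summand of a sum of motives of elliptic surfaces.
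\end{abstract}

\maketitle

\section{Introduction}
The topology of the known hyper-K\"ahler manifolds is by now well understood. For O'Grady's ten dimensional example OG10, the Euler number was found in \cite{Moz,HLS} and the Hodge numbers in \cite{dCRS}. It has also been announced that there are no further deformation types with $b_2\ge5$ (see \cite{EM}). Much less is known about the motives of these manifolds. The essential part is the transcendental Hodge structure $T(Z)\subset H^2(Z,\Q)$. It has rank $23$ for a very general polarized manifold $Z$ of OG10 type, and rank $22$ for one of $K3^{[n]}$ type with $n\geq2$, so in neither case does it come from a $K3$ surface.

A projective $K3$ surface is covered by elliptic curves, by a theorem of Bogomolov and Mumford \cite{MM}, and its motive is therefore a summand of that of an elliptic surface. In higher dimension, elliptic curves are still expected to move with only one parameter. We show that the surfaces they sweep out nevertheless carry all of $T(Z)$. Here an \emph{elliptic surface} is a smooth projective surface with a fibration in curves of genus one, and $\sigma$ denotes the symplectic form.

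\begin{thm}\label{mainthm}
Let $Z$ be any projective hyper-K\"ahler manifold of OG10 type. There are an elliptic surface $S$ and a morphism $\phi:S\to Z$ with $\phi^*\sigma\neq0$.
\end{thm}

The genus cannot be lowered, since a ruled surface has no holomorphic $2$-forms. For motives we obtain the following two statements. The first concerns homological equivalence, the second rational equivalence.

\begin{thm}\label{homthm}
Let $Z$ be a projective hyper-K\"ahler manifold of OG10 or $K3^{[n]}$ type, $n\ge2$. There are an elliptic surface $S$ and maps $T(Z)\to H^2(S,\Q)\to T(Z)$, induced by algebraic correspondences, whose composition is the identity.
\end{thm}

\begin{thm}\label{cubicthm}
Let $X\subset\bP^5$ be any smooth cubic fourfold. There are elliptic surfaces $S_1,\dots,S_r$ such that the rational Chow motive $\h^4_{\rm prim}(X)(1)$ is a direct summand of $\bigoplus\h(S_i)$.
\end{thm}

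The motive of $X$ generates that of its Fano variety of lines \cite{Lat} and those of the OG10 manifolds constructed from its Kuznetsov component \cite[\S5]{FFZ}. All of these motives are thus generated by elliptic surfaces. Since finite dimensionality in the sense of Kimura \cite{Kim} passes to sums, tensor products, twists and summands, we conclude:

\begin{cor}
If elliptic surfaces have finite dimensional motives, then so do all smooth cubic fourfolds and the hyper-K\"ahler manifolds just mentioned.
\end{cor}

One would of course like to prove finite dimensionality itself. We do not achieve this: Theorems \ref{mainthm}--\ref{cubicthm} are unconditional, but for Kimura's conjecture they give only the reduction above.

Our starting point is the computation of \cite{HLS}, where the Euler number of OG10 is concentrated in the five-nodal fibers of the fibration of \cite{LSV}, those with no abelian part. We go back one step. In a Lagrangian fibration of this kind, the four-nodal fibers move with one parameter, and their abelian parts form an elliptic surface on which $\sigma$ is non-zero. These elliptic curves have isotropic class, so they do not survive on a general polarized deformation. To correct the class, we pass to an \'etale cover and attach one or two rational curves. The resulting curve deforms as long as its class stays of Hodge type (Prop.~\ref{deform}), and the classes obtained account for every polarization of OG10 (Sect.~\ref{secmain}). We work on O'Grady's model, which is the one used in \cite{Moz}, because there the rational curves can be written down.

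Let us compare this with earlier work. Nesterov and Oberdieck \cite{NO} studied and counted elliptic curves on hyper-K\"ahler fourfolds, in particular those of minimal degree on the Fano variety of a general cubic. The transcendental motive of a cubic fourfold was known to be a summand of the motive of a surface of lines \cite{BP}, and to be the motive of a $K3$ surface on certain divisors in moduli \cite{Bul}. The dimension count by which our curves deform goes back to Ran \cite{Ran}. It was applied to rational curves in \cite{CMP}, and to OG10 by Bertini \cite{Ber}. Gluing curves in order to deform them is a familiar device on $K3$ surfaces (e.g. \cite{MM,CGL}). Finally, the passage from cohomology to Chow groups in Theorem \ref{cubicthm} is Voisin's method of spreading cycles \cite{Voi}.

\section{Deformations of curves and O'Grady's construction}
\subsection{Preliminaries}
We work over $\C$, and Chow groups have rational coefficients. For a hyper-K\"ahler manifold $Z$ of dimension $2n$, let $q$ be the Beauville--Bogomolov form. A curve $C$ determines $C^\vee\in H^2(Z,\Q)$ by $q(C^\vee,\alpha)=\alpha\cdot C$. We write $Z^{(N)}$ for the symmetric power, and again $\sigma$ for the class induced on it.

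\begin{lemma}\label{spread}
Let $\mc Z\to U$ be a smooth projective family of hyper-K\"ahler manifolds over a smooth irreducible variety. Suppose that the set of $u$ for which some $Z_u^{(N)}$ receives a map $\phi$ from an elliptic surface with $\phi^*\sigma\ne0$ is not contained in a countable union of proper closed subvarieties. Then, for one of these $N$, there is a subvariety $W$ of the relative symmetric power $\mc Z^{(N)}$, of dimension $\dim U+2$, with the following properties.
\begin{enumerate}
\item For general $u$, we have $\int_{W_u}\sigma\bar\sigma>0$.
\item For every $u$, the restriction $W_u\in\CH_2(Z_u^{(N)})$ is represented by an effective cycle whose components are images of smooth projective surfaces fibered in curves of genus $\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The fibered surfaces and the maps $\phi$ are parameterized by countably many varieties. Hence they exist in a family over some $U'$ which is dominant and generically finite over $U$. Let $W$ be the closure of the image. Then (1) is clear.

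For (2), take a smooth curve $D\to U$ passing through $u$ and a general point. Then $W_u$ is represented by the limit of the $W_d$, $d\in D$. After a base change of $D$, each component of $W_d$ is swept out by a curve in the space of stable maps of genus one. Take the closure over $D$ of this family of curves. The space of stable maps is proper, so the stable maps in the special fiber of the closure cover the limit of that component. All their components have geometric genus at most $1$.
\end{proof}

\subsection{Deforming a chain of curves}
For an immersed curve in $Z$ we denote by $\tau$ its tangent line, and by $\tau^\perp$ the orthogonal with respect to $\sigma$. An immersion $g:\bP^1\to Z$ is \emph{regular} if
\[
g^*T_Z\cong\cO(2)\oplus\cO^{2n-2}\oplus\cO(-2).
\]
An immersion $g$ of an elliptic curve is \emph{regular} if $g^*T_Z$ is an iterated extension of line bundles of degree $0$, exactly two of which are trivial. Immersions need not be injective.

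\begin{lemma}\label{regular}
Let $g:\bP^1\to Z$ be an immersion belonging to a smooth family of maps, whose evaluation map has differential of rank at least $2n-1$ at some point of $g$. Then $g$ is regular, and at every point of $g$ the image of this differential is $\tau^\perp$.
\end{lemma}
\begin{proof}
The bundle $g^*T_Z$ is self-dual and has at least $2n-1$ non-negative summands. Thus it is $\cO(a)\oplus\cO^{2n-2}\oplus\cO(-a)$. The subbundle $\tau\cong\cO(2)$ must equal $\cO(a)$, so $a=2$ and the non-negative part is $\tau^\perp$. Modulo $\tau$, the differential is a map from a trivial bundle to $\tau^\perp/\tau\cong\cO^{2n-2}$. Being onto at one point, it is onto everywhere.
\end{proof}

\begin{prop}\label{deform}
Let $C=C_0\cup C_1\cup\dots\cup C_m$ be a nodal chain, with $C_0$ elliptic and the other components rational. Let $f:C\to Z$ be a regular immersion on each component. Assume:
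\begin{enumerate}
\item at each node, $\sigma$ is non-zero on the two tangent lines;
\item $f$ moves in a one-parameter family of such chains, in which $C_0$ has a non-zero normal vector field.
\end{enumerate}
Let $\mc T\subset\Def(Z)$ be the smooth hypersurface where $f_*[C]$ stays of Hodge type. Then every projective $Z_t$ with $t\in\mc T$ close to $0$ receives a map $\phi$ from an elliptic surface with $\phi^*\sigma_t\ne0$.
\end{prop}
\begin{proof}
By (1), $f$ is unramified. Let $N_f$ be its normal bundle and $N_i$ that of $f|_{C_i}$. Contracting $\sigma$ with tangent vectors gives a nowhere vanishing section $\epsilon_i$ of $N_i^\vee\otimes\omega_{C_i}$.

There are no extensions between distinct line bundles of degree $0$ on $C_0$. Hence $f^*T_Z|_{C_0}=V\oplus V'$, where $V$ is an extension of $\cO$ by $\cO$ and $V'$ has no trivial factor. The two summands are $\sigma$-orthogonal, and $\tau\subset V$. It follows that $N_0\cong\cO\oplus V'$, and that a non-zero section of $N_0$ pairs non-trivially with $\tau$. In particular, $\sigma$ is non-zero on the surface swept out by $C_0$ in (2). For $i>0$ we have $N_i^\vee\cong\cO(2)\oplus\cO^{2n-2}$, where $\cO(2)$ is spanned by $\sigma(\tau,\cdot)$. Thus $H^0(N_i^\vee\otimes\omega_{C_i})=\C\epsilon_i$ for all $i$.

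We claim that $h^1(N_f)\le1$. Let $s\in H^0(N_f^\vee\otimes\omega_C)=H^1(N_f)^\vee$. It restricts to sections $s_i$ of $N_i^\vee\otimes\omega_{C_i}$ with at most simple poles at the nodes. Near a node, choose coordinates in which $C$ is given by $xy=0$, $z_j=0$. Then
\begin{equation}\label{local}
s=\Big(a\,d(xy)+\sum b_j\,dz_j\Big)\otimes\eta,\qquad \eta=\frac{dx}{x}=-\frac{dy}{y}.
\end{equation}
So the residues on the two branches are opposite, and they annihilate both tangent lines.

The section $s_m$ has at most one pole, hence takes values in the summand spanned by $\sigma(\tau,\cdot)$. By (1), its residue is zero. Repeating this along the chain, we find that no $s_i$ has a pole, so that $s_i=c_i\epsilon_i$. Now evaluate \eqref{local} on the two branches, with constants $c$ and $c'$. This gives
\[
c\,\sigma(\partial_x,\partial_y)=a(0),\qquad c'\,\sigma(\partial_y,\partial_x)=-a(0).
\]
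By (1) again, $c=c'$. All the $c_i$ agree, and the claim follows.

Since $C$ has arithmetic genus one and $c_1(Z)=0$, we have $\chi(N_f)=0$. By (2), $h^0(N_f)=h^1(N_f)=1$. The deformation space of the pair $(Z,f)$ is therefore cut out by one equation in $\Def(Z)\times H^0(N_f)$. As a set it is contained in the smooth hypersurface $\mc T\times H^0(N_f)$, so it is all of this germ. We obtain a one-parameter family of stable maps to each $Z_t$, varying continuously with $t$. The form $\sigma_t$ is non-zero on the surface swept out, because this holds for $t=0$.

If $Z_t$ is projective, the space of stable maps is algebraic, and by semicontinuity it has dimension one at these points. Our family is then part of an algebraic one. A component of its universal curve on which $\sigma_t\neq0$ is fibered in curves of geometric genus $\le1$ and is not ruled. Its resolution is the required surface.
\end{proof}

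\subsection{The Lagrangian fibrations}\label{secmodel}
Let $K$ be a very general polarized $K3$ surface, with $\Pic K=\Z H$. We treat two cases together:
\begin{itemize}
\item[(A)] $H^2=2$, $L=2H$, $n=5$;
\item[(B)] $H^2=2n-2$, $L=H$, $n\ge2$.
\end{itemize}
Let $M$ be the moduli space of semistable sheaves with Mukai vector $v=(0,L,0)$. In case (B), $Z_0=M$ is of $K3^{[n]}$ type. In case (A), the singular locus of $M$ is the strictly semistable locus. Its blow-up $Z_0$ is of OG10 type \cite{OG,LS,PR}, and we write $\Sigma$ for the exceptional divisor. In both cases, taking supports gives a Lagrangian fibration $\pi:Z_0\to|L|\cong\bP^n$.

Put $\ell=\pi^*\cO(1)$, and let $\theta$ be the line bundle with fiber $\det R\Gamma(F)^{-1}$ at $F$. It has a canonical section $\vartheta$, which vanishes where $h^0(F)\neq0$. These are the determinant line bundles of a point and of $\cO_K$. The determinant construction embeds $v^\perp$ isometrically in $H^2(Z_0,\Z)$ (see \cite{PR} for case (A)), and therefore
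\begin{equation}\label{gram}
q(\ell)=0,\qquad q(\ell,\theta)=1,\qquad q(\theta)=-2.
\end{equation}
In case (B), $\ell$ and $\theta$ span $\NS(Z_0)_\Q$. In case (A) one must add $\Sigma$, which is orthogonal to both and has $q(\Sigma)=-6$ \cite{Rap}.

\begin{lemma}\label{nodal}
There is an integral curve $D\in|L|$ with exactly $n-1$ nodes and no other singularities. It moves in a smooth one dimensional family of such curves. Let $\nu:E\to D$ be its normalization, and let $p_i,p_i'\in E$ be the points over the $i$-th node. In case (A), we may moreover assume:
\begin{enumerate}
\item no class $p_i-p_i'$ is torsion;
\item the pencil of curves of $|L|$ through the four nodes has exactly three non-integral members, and each is a transverse union of two smooth curves of $|H|$, each of which contains two of the nodes.
\end{enumerate}
\end{lemma}
\begin{proof}
An integral nodal curve of geometric genus $g$ on a $K3$ surface moves in a smooth $g$-dimensional family, and its nodes can be smoothed independently. In case (B), the lemma thus follows from the existence of nodal rational curves \cite{Chen}.

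In case (A), $K$ is a double plane branched along a smooth sextic $\Gamma$, and $|L|$ consists of the preimages of conics. Consider the pairs $(\Gamma,Q)$, with $Q$ a smooth conic and
\[
\Gamma\cdot Q=2(x_1+\dots+x_4)+y_1+\dots+y_4
\]
for eight distinct points. They form an irreducible variety of dimension $28$, in which $Q$ and the eight points can be prescribed at will. The preimage $D$ of $Q$ is integral with four nodes. So the fibers of the projection to the $27$-dimensional space of sextics have dimension one, and this projection is dominant. We take a very general pair.

The double cover $E\to Q$ is branched at the $y_j$, and $p_i,p_i'$ lie over $x_i$. As $x_i$ moves independently of the $y_j$, we get (1). For (2), we may add to the equation of $\Gamma$ any quartic times the equation of $Q$. For a general quartic, $\Gamma$ is transverse to the six lines $x_ix_j$ and avoids their three remaining intersection points. Finally, the preimage of a smooth conic is integral, because $\Pic K=\Z H$.
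\end{proof}

\section{Curves through the nodal fibers}
We keep the notation of Lemma \ref{nodal} and construct three curves in $Z_0$.

\subsection{The elliptic curve}
Let $A=\Pic^0(E)$. Since $D$ is integral, $N\mapsto\nu_*N$ maps $A$ to the stable locus of $M$, hence to $Z_0$. Let $\mc P$ be a Poincar\'e bundle on $E\times A$, and put $P_i=\mc P_{p_i}\otimes\mc P_{p_i'}^{-1}$. Under $\Pic^0(A)\cong\Pic^0(E)$, this line bundle corresponds to $\pm(p_i-p_i')$, so it is non-trivial.

\begin{prop}\label{elliptic}
Let $A'\to A$ be a connected \'etale cover on which no $P_i$ becomes trivial. Then $A'\to Z_0$ is a regular immersion. Furthermore, $A^\vee=\ell$, and $\vartheta|_A$ has a simple zero at $\cO_E$.
\end{prop}
\begin{proof}
Let $\mc F=(\nu\times1)_*\mc P$. The bundle $T_{Z_0}|_A$ is the relative $\Ext^1$ of $\mc F$ with itself. Near a node, $\mc F$ is canonically the sum of two sheaves supported on transverse branches. Hence $\mc Hom(\mc F,\mc F)=\nu_*\cO_E\boxtimes\cO_A$. Likewise, $\mc Ext^1(\mc F,\mc F)$ is the sum of $\nu_*N_\nu\boxtimes\cO_A$ and of one copy of $P_i\oplus P_i^{-1}$ at the $i$-th node, for each $i$. Here $N_\nu\cong\omega_E$. The local-to-global spectral sequence gives
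\[
0\to H^1(\cO_E)\otimes\cO_A\to T_{Z_0}|_A\to \big(H^0(\omega_E)\otimes\cO_A\big)\oplus\bigoplus_{i=1}^{n-1}(P_i\oplus P_i^{-1})\to0.
\]
The first map is the differential of $A\to Z_0$, so the first assertion follows.

The zero scheme of $\vartheta|_A$ is the theta divisor of $\Pic^0(E)$, a reduced point. Thus $\theta\cdot A=1$, while $\ell\cdot A=0$ and, in case (A), $\Sigma\cdot A=0$. By \eqref{gram}, $A^\vee=\ell$.
\end{proof}

\subsection{A rational curve in the theta divisor}
Let $\xi\subset K$ be the set of nodes of $D$. By adjunction, $I_{\xi/D}\otimes L\cong\nu_*\omega_E\cong\nu_*\cO_E$. Hence $I_\xi\otimes L$ has a two dimensional space of sections and no higher cohomology. On the pencil $R$ of curves through $\xi$, consider the family
\begin{equation}\label{pencil}
0\to\cO_K\boxtimes\cO_R(-1)\to(I_\xi\otimes L)\boxtimes\cO_R\to\mc G\to0,
\end{equation}
whose member at $D'\in R$ is $I_{\xi/D'}\otimes L$.

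These sheaves are stable. This is clear when $D'$ is integral. Now let $D'=D_1\cup D_2$ be a transverse union of two smooth curves of genus $2$, in case (A). A rank one torsion free sheaf on $D'$ with $\chi=0$ is stable exactly when its torsion free restrictions to the $D_i$ have degree at least $2$. These degrees add up to $4$ minus the number of nodes where the sheaf is not locally free. So the stable sheaves are the line bundles of bidegree $(2,2)$, and by Lemma \ref{nodal}(2) ours is one of them.

We obtain a map $R\to Z_0$ which meets $A$ at $\nu_*\cO_E$.

\begin{prop}\label{firstcurve}
The map $R\to Z_0$ is a regular immersion with $R^\vee=\theta$. At $\nu_*\cO_E$, the form $\sigma$ is non-zero on the tangent lines to $A$ and $R$.
\end{prop}
\begin{proof}
It is an immersion because $\pi$ maps $R$ isomorphically to a line. Moving $\xi$ in $K^{[n-1]}$ gives a family of such curves, with total space of dimension $2n-1$.

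A general $D'\in R$ is integral. It is smooth along $\xi$, since $D'\cdot D=2(n-1)$. Near $(\xi,D')$, the evaluation map of our family is the relative Abel map $(\xi',D'')\mapsto\omega_{D''}(-\xi')$. By Riemann--Roch, $h^0(\cO_{D'}(\xi))=h^0(\omega_{D'}(-\xi))=1$, so the Abel map is an immersion there. Thus Lemma \ref{regular} applies.

The whole family lies in $\{\vartheta=0\}$, so $d\vartheta$ annihilates $\tau_R^\perp$. It does not annihilate $\tau_A$, by Proposition \ref{elliptic}. This proves the last assertion.

From \eqref{pencil}, the direct images of $\mc G$ on $R$ are $\cO(1)$ in degree $0$ and $\cO(-1)$ in degree $1$. Hence $\theta\cdot R=-2$. Also $\ell\cdot R=1$ and, in case (A), $\Sigma\cdot R=0$. By \eqref{gram}, $R^\vee=\theta$.
\end{proof}

\subsection{A rational curve in a reducible fiber}
The third curve is needed only in case (A). Let $D_1\cup D_2$ be a reducible member of $R$, with $D_1\cap D_2=\{a,b\}$. Let $N_1,N_2$ be the restrictions of the corresponding line bundle of bidegree $(2,2)$. Trivialize them at $a$ and $b$, and define a flat family over $R'=\bP^1_{(s:t)}$ by
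\begin{equation}\label{gluing}
0\to\mc G'\to(N_1\oplus N_2)\boxtimes\cO\to(\cO_a\boxtimes\cO)\oplus(\cO_b\boxtimes\cO(1))\to0,
\end{equation}
where the last map is $(n_1,n_2)\mapsto(n_1(a)-n_2(a),\ s\,n_1(b)-t\,n_2(b))$.

For $st\ne0$ we get all line bundles with restrictions $N_1,N_2$, among them our point of $R$. For $s=0$ we get an extension of $N_2(-b)$ by $N_1(-a)$. It is strictly semistable, and it is not split because it is locally free at $a$. The case $t=0$ is symmetric. We obtain a map $R'\to M$, which lifts to $Z_0$.

\begin{prop}\label{secondcurve}
The map $R'\to Z_0$ is a regular immersion with $R'^\vee=\ell-\Sigma/3$. At their common point, $\sigma$ is non-zero on the tangent lines to $R$ and $R'$.
\end{prop}
\begin{proof}
Varying $(D_1,N_1)$ and $(D_2,N_2)$ gives an eight dimensional family of maps to $M$. We first check that the family lifts to $Z_0$.

Let $G_1\oplus G_2$ be the polystable sheaf at an end of $R'$; note that $G_1\not\cong G_2$. Its deformation space is $\C^*$-equivariantly the germ of
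\[
\C^8\times\{x_1y_1+x_2y_2=0\},
\]
with $x\in\Ext^1(G_2,G_1)$ and $y\in\Ext^1(G_1,G_2)$ of opposite weights, and $M$ is locally the quotient \cite{AS,BZ}. The ideal of the singular locus of $M$ is generated by the $x_iy_j$. A non-split extension has $x\ne0$ or $y\neq0$, and there this ideal is locally principal. Its pullback to the total space of our family is therefore invertible, and the family lifts to the blow-up.

Let $B$ be the prime divisor swept out, and let $\Delta\subset|L|$ be the cubic of singular conics. The map $\pi$ is equidimensional, and it is smooth at line bundles. By the description of the stable sheaves on $D_1\cup D_2$, we get
\[
3\ell=\pi^*\Delta=B+m\Sigma
\]
for some $m\ge1$. Then $q(B)=-6m^2$ and $q(B,\theta)=3$. The reflection in a prime divisor of negative square is integral \cite{Mar13}, so $2q(B,\theta)/q(B)=-1/m^2$ is an integer. Thus $m=1$.

On a smooth projective model of our family, $\sigma$ is pulled back from the eight dimensional base, so $(\sigma\bar\sigma)^4$ is a multiple of the class of a fiber. For $\alpha\in\NS(Z_0)$, the integral $\int_B\alpha(\sigma\bar\sigma)^4$ is therefore a fixed multiple of $\alpha\cdot R'$. By the Fujiki relation, it is also a non-zero multiple of $q(\alpha,B)$. Hence $R'^\vee$ is proportional to $B$. From \eqref{gluing} we read off $\theta\cdot R'=1$, so $R'^\vee=B/3=\ell-\Sigma/3$.

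In particular $\Sigma\cdot R'=2$. Both ends of $R'$ lie on $\Sigma$, so $R'$ is transverse to $\Sigma$, and thus immersed, at these points. Elsewhere it is a coset of $\C^*$ in $\Pic(D_1\cup D_2)$, and there the family maps locally isomorphically onto $B$. Lemma \ref{regular} shows that $R'$ is regular, with $\tau_{R'}^\perp$ tangent to $\pi^{-1}(\Delta)$. The line $\pi(R)$ meets the cubic $\Delta$ in three distinct points, hence transversally. So $\tau_R\not\subset\tau_{R'}^\perp$.
\end{proof}

Putting the three curves together, we conclude:

\begin{cor}\label{chains}
Let $k\geq1$. In case (B), assume that all prime factors of $k$ exceed $n$. Set
\[
\beta_k=k\ell+\theta\qquad\text{and, in case (A),}\qquad\beta_k'=(k+1)\ell+\theta-\Sigma/3.
\]
Then every sufficiently small projective deformation of $Z_0$ on which $\beta_k$ (resp. $\beta_k'$) stays of type $(1,1)$ receives a map $\phi$ from an elliptic surface with $\phi^*\sigma\ne0$.
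\end{cor}
\begin{proof}
We need a cover $A'\to A$ of degree $k$ as in Proposition \ref{elliptic}, that is, a subgroup of $\Pic^0(A)$ of order $k$ containing no $P_i$. In case (A) any subgroup will do, by Lemma \ref{nodal}(1). In case (B), for each prime $p\mid k$ there are $p+1>n-1$ subgroups of order $p$. Choose one which lies in none of the cyclic groups $\langle P_i\rangle$. A cyclic group of order $k$ containing the chosen subgroups contains no $P_i$.

Attach $R$ to $A'$ at one point over $\cO_E$. The chains $A'\cup R$ and $A'\cup R\cup R'$ have dual classes $\beta_k$ and $\beta'_k$. By the three propositions, their components are regular and they satisfy condition (1) of Proposition \ref{deform}. The construction can be carried out as $D$ moves in its one dimensional family. The point $\pi(A')$ then moves with non-zero velocity, which gives condition (2).
\end{proof}

\section{Completion of the proof of Theorem \ref{mainthm}}\label{secmain}
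The lattice of OG10 is $U^3\oplus E_8(-1)^2\oplus A_2(-1)$ \cite{Rap}. A primitive class $h$ has divisibility $1$ or $3$, and in the second case $q(h)\equiv-6\pmod{18}$. By Eichler's criterion, the square and the divisibility determine the orbit of $h$ under $O^+$; here one uses that the reflection in $\Sigma$ acts as $-1$ on the discriminant group. Onorati \cite{Ono} showed that $O^+$ is the monodromy group. By \cite[\S7]{Mar11}, the polarized manifolds with given square and divisibility are therefore deformation equivalent as polarized manifolds. They are the fibers of a locally complete projective family $\mc Z\to U$ over a smooth irreducible base.

By \eqref{gram}, the classes of Corollary \ref{chains} give the following primitive integral classes:
\[
\begin{array}{|c|c|c|}\hline
h&q(h)&\text{divisibility}\\ \hline
\beta_k,\ k\ge2&2k-2&1\\ \hline
3\beta'_k,\ k\ge1&18k-6&3\\ \hline
\end{array}
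\]
Every type of polarization occurs in this table. A very general small deformation of $(Z_0,h)$ has Picard group $\Z h$ with $q(h)>0$, and so is projective and polarized by $\pm h$. By Corollary \ref{chains}, each family $\mc Z\to U$ thus satisfies the hypothesis of Lemma \ref{spread}, with $N=1$.

Let $W$ be given by that lemma, and consider the flat quadratic form $\alpha\mapsto\int_{W_u}\alpha^2$ on $h^\perp$. It vanishes on $\sigma_u$ for reasons of type. By local Torelli, the $\sigma_u$ fill an open subset of the quadric $\{q=0\}$ in $h^\perp$. Hence the form equals $c\,q$ for a constant $c$, and $c>0$ by Lemma \ref{spread}(1).

It follows that $\int_{W_u}\sigma\bar\sigma>0$ for every $u\in U$. So $\sigma$ is non-zero on one of the surfaces in Lemma \ref{spread}(2). This surface is not ruled, hence it is elliptic. \qed

\section{Completion of the proofs of Theorems \ref{homthm} and \ref{cubicthm}}
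\subsection{Homological motives}
\begin{prop}\label{corr}
For $Z$ as in Theorem \ref{homthm}, there are an elliptic surface $S$ and an algebraic correspondence $a:H^2(Z,\Q)\to H^2(S,\Q)$ with $a(\sigma)\ne0$.
\end{prop}
\begin{proof}
For OG10 take $a=\phi^*$. Let $Z$ be of $K3^{[n]}$ type, with a polarization $h$ of square $2d$. Put $m=n!$ and $k=dm^2+1$. All prime factors of $k$ exceed $n$, and $q(\beta_k)=q(mh)$. By Witt's theorem, there is an isometry $H^2(Z,\Q)\cong H^2(Z_0,\Q)$ taking $mh$ to $\beta_k$, with $Z_0$ as in case (B).

The rational orthogonal group of $\beta_k^\perp$ is dense in the real one, which acts transitively on the period domain. We may therefore assume that the period of $Z$ is mapped to that of a deformation $Z_t$ as close to $Z_0$ as we wish. This $Z_t$ is projective, since $\beta_k$ is a $(1,1)$-class of positive square. Corollary \ref{chains} gives $\phi:S\to Z_t$. By Markman \cite{Mar24}, every rational Hodge isometry between the second cohomology groups of projective manifolds of $K3^{[n]}$ type is algebraic. We compose our isometry with $\phi^*$.
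\end{proof}

\begin{proof}[Proof of Theorem \ref{homthm}]
We have $\int_Sa(\sigma)a(\bar\sigma)>0$, so ${}^ta\circ a:H^2(Z)\to H^{4n-2}(Z)$ does not annihilate $\sigma$. The Lefschetz standard conjecture holds for $Z$, by \cite{CM} for $K3^{[n]}$ type and \cite[Thm.~6.1]{HS} for OG10. Thus there is an algebraic isomorphism $\Lambda:H^{4n-2}(Z)\to H^2(Z)$. Then $e=\Lambda\circ{}^ta\circ a$ induces a non-zero endomorphism of the irreducible Hodge structure $T(Z)$. This is an automorphism, and its inverse is a polynomial $p(e)$. The correspondences $a$ and $p(e)\circ\Lambda\circ{}^ta$ are as required.
\end{proof}

\subsection{The Chow motive of a cubic fourfold}
Let $\mc X\to U$ be the family of all smooth cubics in $\bP^5$, and let $g$ be the hyperplane class. The motive $\h^4_{\rm prim}(X)$ is defined by the projector
\[
\Pi=\Delta_X-\frac13\sum_{i=0}^4g^i\times g^{4-i}.
\]
The next statement is well known (cf. \cite{Voi}).

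\begin{lemma}\label{franchetta}
For $\Gamma\in\CH^4(\mc X\times_U\mc X)$ there is $c\in\Q$ such that $\Pi\circ\Gamma_u\circ\Pi=c\,\Pi$ in $\CH^4(X_u\times X_u)$ for all $u\in U$.
\end{lemma}
\begin{proof}
Two distinct points impose independent conditions on cubics. So the complement of the diagonal in $\mc X\times_U\mc X$ is open in a projective bundle over the complement of the diagonal in $\bP^5\times\bP^5$. By the localization sequence, $\Gamma_u$ is the sum of $c\,\Delta_{X_u}$ and a combination of the $g^i\times g^{4-i}$. The latter are annihilated by $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubicthm}]
Let $\mc F\to U$ be the family of Fano varieties of lines. Each $F_u$ is of $K3^{[2]}$ type, and the universal line maps a generator $\eta$ of $H^{3,1}(X_u)$ to $\sigma$ \cite{BD}.

By Proposition \ref{corr}, there are an elliptic surface $S$ and an irreducible surface in $S\times F_u$ which, as a correspondence, does not annihilate $\sigma$. This surface dominates $S$, since a non-zero holomorphic form is not supported on a curve. If its degree over $S$ is $N$, it defines a rational map $S\dashrightarrow F_u^{(N)}$, and the pullback of $\sigma$ is the given non-zero form. After blowing up $S$, this is a morphism. Lemma \ref{spread} now provides $W\subset\mc F^{(N)}$.

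Let $\Psi\in\CH^3(\mc F^{(N)}\times_U\mc X)$ be the universal sum of $N$ lines. Symmetric powers are finite quotients of smooth varieties, so we may intersect cycles on them and define
\[
\Gamma=\Psi_*\circ(W\cdot\ )\circ\Psi^*\in\CH^4(\mc X\times_U\mc X).
\]
For general $u$ we have $\int\Gamma_u(\eta)\,\bar\eta=\int_{W_u}\sigma\bar\sigma\ne0$. Hence the constant $c$ of Lemma \ref{franchetta} is not zero.

Now let $X=X_u$ be arbitrary. By Lemma \ref{spread}(2), $W_u=\sum m_i\phi_{i*}[S_i]$ with $m_i\in\Q$, where each $S_i$ is an elliptic or a ruled surface. By the projection formula,
\[
\Pi=\frac1c\sum_im_i\,(\Pi\circ\Psi_*\circ\phi_{i*})\circ(\phi_i^*\circ\Psi^*\circ\Pi)
\]
modulo rational equivalence. Thus $\h^4_{\rm prim}(X)(1)$ is a direct summand of $\bigoplus\h(S_i)$.

Finally, suppose that $S_i$ is ruled over a curve $C$. Its motive is $\h(C)\oplus\h(C)(-1)$ plus copies of the Lefschetz motive. This is a summand of the motive of a suitable blow-up of the product of $C$ with an elliptic curve. We may therefore take all the $S_i$ to be elliptic.
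\end{proof}

\end{document}
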